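\documentclass[aps,prd,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Casimir interaction between a sphere and a plate made of real metals: Second correction beyond the proximity force approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the second correction to the proximity force approximation for the zero temperature Casimir interaction between a conducting sphere of radius $R$ and a conducting plate at distance $d\ll R$. It comes from the transmission line mode of the gap. It is given by the determinant of an explicit two-dimensional Schr\"odinger operator, in which the materials enter only through the sum of their skin depths. For the plasma model, the correction has relative order $(d/R)^{3/2}$, and we obtain its coefficient for arbitrary plasma frequencies. For the Drude model, the exponent changes. The correction to the force has relative order $(d/R)^{5/3}$, with a closed-form coefficient proportional to the cube root of the dc conductivity, and the power $3/2$ reported in numerical work describes an intermediate regime. If either body is an insulator, neither term is present. The remainder is estimated to have relative order at most $(d/R)^2\ln^2(R/d)$. The results are checked against the known first correction and the exact static interaction.
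\end{abstract}

\keywords{Casimir interaction, sphere-plate configuration, corrections to proximity force approximation, plasma model, Drude model.}
\maketitle

\section{Introduction}

Most measurements of the Casimir force use a metallic sphere and a metallic plate, and are analyzed with the proximity force approximation (PFA). The error of this approximation has been probed in experiment \cite{Krause} and computed numerically \cite{Hartmann}. When the distance $d$ is much smaller than the radius $R$ of the sphere, the force at zero temperature behaves as
\begin{equation}\label{intro}
F_{\text{Cas}}=F_{\text{Cas}}^{\text{PFA}}\left(1+\frac{d}{R}\,\theta_{1,F}+\ldots\right).
\end{equation}
For perfect conductors, $\theta_{1,F}$ was found in \cite{BEJK,TBN}. For arbitrary dielectric functions, it was obtained by Bimonte, Emig and Kardar \cite{BEK}, using the derivative expansion of \cite{FLM}, and by Teo \cite{Teo}, starting from the exact scattering formula.

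Much less is known about the next term. For perfect conductors, numerical results indicate that it is proportional to $(d/R)^{3/2}$ \cite{Henning,Schoger}. Schoger, Spreng, Ingold and Maia Neto \cite{Schoger} obtained this power from a partial resummation, which accounts for about 89\% of the numerical coefficient. They suggested that the same power occurs for real materials, citing numerical results for the plasma and Drude models. To our knowledge, the term has not been derived for any real material. The goal of this work is to derive it for conductors with general dielectric functions. We shall find that both the coefficient and the exponent depend on the material.

The closest earlier work is that of Fosco and Mazzitelli \cite{FM}, who considered a scalar field with Neumann conditions. They traced the nonlocal terms in its Casimir energy to a gapless mode confined between the surfaces, expressed them as the determinant of a Schr\"odinger operator, and computed the $(d/R)^{3/2}$ term for a cylinder and a plane. We use the same mechanism. In the scalar problem, imperfect mirrors remove the gapless mode \cite{FM}. In the electromagnetic problem it survives, because a constant voltage between two conductors drives no current. It is the transmission line mode, known for superconductors as the Swihart mode \cite{Swihart}, and the skin effect changes its dispersion relation.

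As in \cite{Teo}, our derivation is asymptotic. The remainder of an expansion is estimated by the size of its first omitted term, and we do not prove rigorous bounds for it.

\section{The Casimir interaction energy}

The plate fills $z<0$, and the center of the sphere lies on the $z$ axis at $z=d+R$. Both bodies are nonmagnetic. Their permittivities at the imaginary frequency $\xi=c\kappa$ are $\vep_1\geq1$ for the sphere and $\vep_2\geq1$ for the plate. In terms of the round trip operator $\mathbb{M}$, the energy and the force are \cite{Lambrecht,Emig}
\begin{equation}\label{EF}
E_{\text{Cas}}=\frac{\hbar c}{2\pi}\int_0^\infty d\kappa\,\Tr\ln(1-\mathbb{M}),\qquad
F_{\text{Cas}}=-\frac{\hbar c}{2\pi}\int_0^\infty d\kappa\,\Phi,\qquad
\Phi=\pa_d\Tr\ln(1-\mathbb{M}).
\end{equation}
In this section we express $\Phi$ exactly in terms of surface impedances.

Let $\mathbf{x}$, $\mathbf{k}$ and $\nabla$ denote the position, wave vector and gradient parallel to the plate, and put
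$$q=\sqrt{k^2+\kappa^2},\qquad p_i=\sqrt{k^2+\vep_i\kappa^2}.$$
Let $\mathbf{E}_t$ be the part of the electric field parallel to the plate, and let $\mathbf{J}=\mathbf{H}\times\hat{\mathbf{z}}$. In vacuum, Maxwell's equations read
\begin{equation}\label{maxwell}
\begin{aligned}
\kappa E_z&=\nabla\cdot\mathbf{J}, &\qquad \pa_z\mathbf{E}_t&=-\kappa\mathbf{J}+\nabla E_z=-\mathsf{A}\mathbf{J},\\
\kappa H_z\hat{\mathbf z}&=-\nabla\times\mathbf{E}_t, &\qquad \pa_z\mathbf{J}&=-\kappa\mathbf{E}_t+\nabla\times(H_z\hat{\mathbf z})=-\mathsf{B}\mathbf{E}_t,
\end{aligned}
\end{equation}
where $\mathsf{A}=\kappa-\kappa^{-1}\nabla\nabla\cdot$ and $\mathsf{A}\mathsf{B}=q^2$. The impedances of vacuum and of the two materials are diagonal in the TM and TE polarizations:
$$\mathsf{Z}_0=\frac{\mathsf{A}}{q}=\operatorname{diag}\left(\frac q\kappa,\frac\kappa q\right),\qquad
\mathsf{Z}_i=\operatorname{diag}\left(\frac{p_i}{\vep_i\kappa},\frac{\kappa}{p_i}\right).$$
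The Fresnel coefficients are $r_i=(\mathsf{Z}_0-\mathsf{Z}_i)/(\mathsf{Z}_0+\mathsf{Z}_i)$.

Let $\mathsf{R}$ be the reflection operator of the sphere, acting on $\mathbf{J}$ in the plane $z=0$, so that $\mathbb{M}=r_2\mathsf{R}$. Since $\pa_d\mathsf{R}=-q\mathsf{R}-\mathsf{R}q$, we have
\begin{equation}\label{phiM}
\Phi=2\Tr\left[q\,\mathbb{M}(1-\mathbb{M})^{-1}\right].
\end{equation}
A field in $z>0$ that is scattered by the sphere and decays at infinity satisfies $\mathbf{E}_t=\mathsf{Z}\mathbf{J}$ at $z=0$, where $\mathsf{Z}=\mathsf{Z}_0(1-\mathsf{R})(1+\mathsf{R})^{-1}$. From $(\mathsf{Z}+\mathsf{Z}_2)(1+\mathsf{R})=(\mathsf{Z}_0+\mathsf{Z}_2)(1-\mathbb{M})$ it follows that
$$(\mathsf{Z}+\mathsf{Z}_2)^{-1}-(\mathsf{Z}_0+\mathsf{Z}_2)^{-1}=(1+r_2)\,\mathsf{R}(1-\mathbb{M})^{-1}(\mathsf{Z}_0+\mathsf{Z}_2)^{-1}.$$
The operator $\mathsf{C}=\mathsf{A}-\mathsf{B}\mathsf{Z}_2^2$ satisfies $\mathsf{C}(1+r_2)=2qr_2(\mathsf{Z}_0+\mathsf{Z}_2)$. Hence \eqref{phiM} becomes
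\begin{equation}\label{phiZ}
\Phi=\Tr\,\mathsf{C}\left[(\mathsf{Z}+\mathsf{Z}_2)^{-1}-(\mathsf{Z}_0+\mathsf{Z}_2)^{-1}\right].
\end{equation}
Explicitly,
\begin{equation}\label{ZC}
\mathsf{Z}_2=\frac{\kappa}{p_2}-\frac1\kappa\nabla\frac{1}{\vep_2p_2}\nabla\cdot\,,\qquad
\mathsf{C}=\kappa\left(1-\frac{q^2}{p_2^2}\right)-\frac1\kappa\nabla\left[1-\frac1{\vep_2^2}+\frac{(\vep_2-1)\kappa^2}{\vep_2p_2^2}\right]\nabla\cdot\,.
\end{equation}

\section{Small separation asymptotic expansion}\label{ae}

We let $R\to\infty$ with $d$ and the dielectric functions fixed. With $x=|\mathbf{x}|$, define
$$h=d+R-\sqrt{R^2-x^2},\qquad \rho=\sqrt{Rh},\qquad \delta_i=\frac{1}{\kappa\sqrt{\vep_i}},\qquad \delta=\delta_1+\delta_2,\qquad g=h+\delta.$$
Thus $h$ is the local width of the gap, $\rho$ is the length over which it varies, and $\delta_i$ are the skin depths. We call the bodies conductors if there are lengths $\Lambda$ and $\ell$ such that
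\begin{equation}\label{cond}
\delta\leq\Lambda+\sqrt{\ell/\kappa}.
\end{equation}
This covers the plasma model, for which $\ell=0$, and the Drude model, with or without interband terms.

At fixed $\kappa>0$, the trace \eqref{phiZ} can be expanded using symbols. The trace is an integral over $d^2x\,d^2k/(2\pi)^2$, and the product of two operators has the symbol $\sum_\beta(\beta!)^{-1}(-i\pa_{\mathbf k})^\beta O_1\,\pa_{\mathbf x}^\beta O_2$. The leading symbol of $\mathsf{Z}$ is the impedance of a flat gap of width $h$,
$$\mathsf{Z}_0\,\frac{\mathsf{Z}_1+\mathsf{Z}_0\tanh qh}{\mathsf{Z}_0+\mathsf{Z}_1\tanh qh}.$$
With it, the integrand of \eqref{phiZ} becomes the Lifshitz expression
\begin{equation}\label{lif}
\sum_{\text{TE},\text{TM}}\frac{2q\,r_1r_2e^{-2qh}}{1-r_1r_2e^{-2qh}}.
\end{equation}
Continuing, one obtains the local expansion $\Phi\sim\Phi_0+\Phi_1+\ldots$, with $\Phi_n\propto R^{1-n}$. The coefficients of an asymptotic expansion are unique. Therefore $\Phi_0$ and $\Phi_1$ are the frequency integrands of the terms $F^0_{\text{Cas}}$ and $F^1_{\text{Cas}}$ of \cite{Teo}, and we need not recompute them.

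To see where the local expansion fails, divide phase space into cells in which $h$ and $q$ each vary by a factor of two. A cell contains of order $(q\rho)^2$ modes. The integrand \eqref{lif} is at most $2/h$, and it decays exponentially for $qh\gg1$. Each step of the expansion involves one $\mathbf{x}$ derivative, which costs at most $1/\rho$, and one $\mathbf{k}$ derivative. The latter costs at most $1/q$, because the denominators are sums of positive terms. Terms with an odd number of steps are odd in $\mathbf{k}$ and drop out. The squared slope of the sphere and its deviation from a paraboloid have relative order $h/R=(qh)^2(q\rho)^{-2}$. Hence the contribution of a cell to $\Phi_n$ is at most of order
\begin{equation}\label{cell}
h^{-1}(q\rho)^{2-2n}.
\end{equation}
The large ratio of the TM and TE impedances at $\kappa\ll k$ does not affect this estimate, since terms of order $1/\kappa$ occur only in the combination $\nabla(\cdots)\nabla\cdot$; see \eqref{faraday} and \eqref{AL} below.

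By \eqref{cell}, the expansion fails for $q\rho\lesssim1$, and $\Phi_2$ need not be integrable at $\kappa=0$. Long wavelengths must therefore be treated without expanding. Write $\Tr'$ for a trace from which the terms of orders $R$ and $R^0$ of its local expansion have been subtracted. The second operator in \eqref{phiZ} depends only on $\mathbf{k}$ and is removed entirely by this subtraction, so that
\begin{equation}\label{rem}
\Phi-\Phi_0-\Phi_1=\Tr'\,\mathsf{C}(\mathsf{Z}+\mathsf{Z}_2)^{-1}.
\end{equation}

We now find these operators when
$$\eta=(q^2+\rho^{-2})\,g^2\ll1.$$
Integrating the equation for $\pa_z\mathbf{E}_t$ in \eqref{maxwell} across the gap gives the exact identity
\begin{equation}\label{faraday}
\mathbf{E}_t\big|_{z=0}=\kappa\int_0^h\mathbf{J}\,dz-\nabla\int_0^hE_z\,dz+\left(\mathbf{E}_t+E_z\nabla h\right)\big|_{z=h}.
\end{equation}
The last term is the electric field tangent to the sphere, which is related to the tangential magnetic field by the surface impedance of the sphere. For TM and TE multipoles of order $l$, this impedance is $\kappa\delta_1\varphi_l$ and $\kappa\delta_1/\varphi_l$ respectively, where $\varphi_l$ is the logarithmic derivative of $\sqrt{t}\,I_{l+1/2}(t)$ at $t=R/\delta_1$. The equation $\varphi_l'+\varphi_l^2=1+l(l+1)/t^2$ shows that $\varphi_l=1+O(l(l+1)/t^2)$, up to exponentially small terms. Since $l/R$ is the tangential wave number, both impedances equal $\kappa\delta_1[1+O(\eta)]$.

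As a first approximation, take $\mathbf{J}$ and $E_z$ to be independent of $z$. Then \eqref{faraday}, with $z$ as the lower limit, gives
\begin{equation}\label{first}
\mathbf{E}_t(z)=\kappa(h+\delta_1-z)\mathbf{J}-\nabla\left[(h-z)E_z\right].
\end{equation}
The corrections are found by inserting \eqref{first} in \eqref{maxwell}. The gradient has no curl, so $H_z=O(\eta^{1/2})J$, and $\mathbf{J}$ changes across the gap by $O(\eta)J$. The tilt of the sphere changes the tangential magnetic field by terms of orders $H_z|\nabla h|$ and $|\nabla h|^2J$, which are also $O(\eta)J$. By $\pa_zE_z=-\nabla\cdot\mathbf{E}_t$, the change in $E_z$ is $O(\eta)E_z$ plus a term of order $\kappa h\nabla\cdot(g\mathbf{J})$. The latter contributes $O(\eta)\kappa gJ$ to \eqref{faraday}. Further iterations give higher powers of $\eta$. Combining these facts with \eqref{ZC}, we obtain
\begin{equation}\label{long}
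\begin{split}
\mathsf{Z}+\mathsf{Z}_2&=\kappa g\,[1+O(\eta)]-\kappa^{-1}\nabla\,h[1+O(\eta)]\,\nabla\cdot\,,\\
\mathsf{C}&=\kappa\,[1+O(\eta)]-\kappa^{-1}\nabla\,[1+O(\eta)]\,\nabla\cdot\,.
\end{split}
\end{equation}
The two terms in each line have separately small relative errors, so these errors remain small after inversion. To the same accuracy we may put $h=d+x^2/2R$, which we do from now on.

Dropping the errors in \eqref{long} replaces \eqref{rem} by $\Tr'\mathsf{A}\mathsf{L}^{-1}$, where $\mathsf{L}=\kappa g-\kappa^{-1}\nabla h\nabla\cdot$. Introduce the scalar operator
$$\mathcal{D}=-\nabla\cdot\frac1g\nabla+\frac{\kappa^2}{h}.$$
It governs the voltage on a two-dimensional transmission line with capacitance $1/h$ and inductance $g$. Direct multiplication shows that $\kappa\mathsf{L}^{-1}=g^{-1}+g^{-1}\nabla\mathcal{D}^{-1}\nabla\cdot g^{-1}$. Consequently $\nabla\cdot\mathsf{L}^{-1}=\kappa h^{-1}\mathcal{D}^{-1}\nabla\cdot g^{-1}$, and
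\begin{equation}\label{AL}
\mathsf{A}\mathsf{L}^{-1}=g^{-1}+\left(g^{-1}\nabla-\nabla h^{-1}\right)\mathcal{D}^{-1}\nabla\cdot g^{-1}.
\end{equation}
Under $\Tr'$, multiplication operators give zero. Factors may also be permuted cyclically, since the terms left after the subtraction decay at least as $k^{-3}$. Using $\pa_d\mathcal{D}=\nabla\cdot g^{-2}\nabla-\kappa^2h^{-2}$, we find
\begin{equation}\label{scalar}
\Tr'\mathsf{A}\mathsf{L}^{-1}=\Tr'\mathcal{D}^{-1}\pa_d\mathcal{D}=\Tr'\mathcal{H}^{-1}\pa_d\mathcal{H},
\end{equation}
where
$$\mathcal{H}=g^{1/2}\mathcal{D}g^{1/2}=-\nabla^2+\mu^2+U,\qquad \mu^2=\frac{\kappa^2g}{h},\qquad U=g^{1/2}\nabla^2g^{-1/2}.$$
Put
$$a=\sqrt{2Rd},\qquad \Delta=2R\delta,\qquad y=\kappa a,\qquad b=\frac\delta d,\qquad \nu^2=\kappa^2\Delta=y^2b.$$
Then $\mathcal{H}=-\nabla^2+\kappa^2+P\geq\kappa^2$, with
\begin{equation}\label{P}
P=\frac{\nu^2}{x^2+a^2}+U,\qquad U=\frac{x^2-2(a^2+\Delta)}{(x^2+a^2+\Delta)^2}.
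\end{equation}

Next we carry out the subtraction in \eqref{scalar}. With a wave number cutoff $k_c$, the terms of $\ln\det\mathcal{H}$ with at most two derivatives are
\begin{equation}\label{local}
\int d^2x\left\{\frac{\mu^2}{4\pi}\left(1+\ln\frac{k_c^2}{\mu^2}\right)+\frac{U}{4\pi}\ln\frac{k_c^2}{\mu^2}+\frac{|\nabla\ln\mu^2|^2}{48\pi}\right\},
\end{equation}
up to a constant. The last coefficient follows from second order perturbation theory: a variation of $\mu^2$ with wave number $k$ has the kernel $-(8\pi\mu^2)^{-1}(1-k^2/6\mu^2+\ldots)$. On the other hand, with $G=(-\nabla^2+\kappa^2)^{-1}$,
$$\ln\det\mathcal{H}-\ln\det G^{-1}=\ln{\det}_2(1+GP)+\frac1{4\pi}\ln\frac{k_c^2}{\kappa^2}\int d^2x\,P.$$
Here $\ln\det_2(1+X)=\Tr[\ln(1+X)-X]$, which is finite for $X=GP$. The cutoff cancels in the difference, and \eqref{scalar} equals $\pa_dW$, where
\begin{equation}\label{W}
W(y,b)=\ln{\det}_2(1+GP)+W_0(y,b),
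\end{equation}
$$W_0=\int\frac{d^2x}{4\pi}\left\{(\mu^2+U)\ln\frac{\mu^2}{\kappa^2}-\mu^2+\kappa^2-\frac{|\nabla\ln\mu^2|^2}{12}\right\}.$$
Taking $\mu^2/\kappa^2\in(1,1+b)$ as the integration variable gives
\begin{equation}\label{W0}
W_0=\frac{y^2}{4}\bigl[b-(1+b)\ln(1+b)\bigr]-\frac{1+y^2b}{4}\operatorname{Li}_2(-b)-\frac{\ln^2(1+b)}{8}+\frac{7-b}{12b}\ln(1+b)-\frac7{12}.
\end{equation}
The determinant separates into partial waves. Let $u_m$ be the solution of
\begin{equation}\label{radial}
u_m''+\frac{u_m'}{x}-\left(\frac{m^2}{x^2}+\kappa^2+P\right)u_m=0
\end{equation}
with $u_m/I_m(\kappa x)\to1$ as $x\to0$, and let $f_m$ be the limit of this ratio as $x\to\infty$. The Fredholm determinant in the $m$th partial wave is $f_m$ \cite{JostPais}. Therefore
\begin{equation}\label{jost}
\ln{\det}_2(1+GP)=\sum_{m=-\infty}^\infty\left(\ln f_{|m|}-t_{|m|}\right),\qquad t_m=\int_0^\infty dx\,xP\,I_m(\kappa x)K_m(\kappa x).
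\end{equation}
At large $y$, the terms with four derivatives give $W=O(y^{-2})$. At small $y$, $W$ grows only as a power of $\ln y$.

It remains to estimate the error made in replacing \eqref{rem} by $\pa_dW$. Consider first a cell with $q\rho\gtrsim1$. Both quantities are bounded by \eqref{cell} with $n=2$, and by \eqref{long} they agree to relative order $\eta$ when $\eta$ is small. Their difference is thus at most of order
$$h^{-1}(q\rho)^{-2}\min(1,\eta)\sim(Rh^2)^{-1}\min(g^2,q^{-2}).$$
In a cell with $q\rho\lesssim1$, both the trace and the subtracted terms are $O(1/h)$, and $\eta\sim g^2/\rho^2$. The difference is then at most of order $(Rh^2)^{-1}\min(g^2,\rho^2)$. The region $x\gtrsim R$ counts as a cell with $h\sim R$. Summing over $q\geq\kappa$, we get
\begin{equation}\label{err}
\left|\Phi-\Phi_0-\Phi_1-\pa_dW\right|\lesssim\sum_{h=d,2d,4d,\ldots}\frac{w^2}{Rh^2}\left(1+\ln\frac1{\kappa w}\right),\qquad w=\min(g,\rho,\kappa^{-1}).
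\end{equation}
Now integrate over $\kappa$, using \eqref{cond}. A constant bound $w\lesssim h+\Lambda$ contributes of order $h+\Lambda$ to the integral of $w^2[1-\ln(\kappa w)]$. The term $\sqrt{\ell/\kappa}$ contributes of order $\ell\ln^2(2+\rho/\ell)$, mainly from $\ell/\rho^2<\kappa<1/\ell$. The sum over $h$ converges, and we arrive at our general result for conductors:
\begin{equation}\label{main}
F_{\text{Cas}}=F^0_{\text{Cas}}+F^1_{\text{Cas}}-\frac{\pa E^{\text{g}}_{\text{Cas}}}{\pa d}+O\!\left(\frac{\ln^2R}{R}\right),\qquad
E^{\text{g}}_{\text{Cas}}=\frac{\hbar c}{2\pi}\int_0^\infty d\kappa\;W\!\left(\kappa\sqrt{2Rd},\frac{\delta(\kappa)}{d}\right).
\end{equation}
The logarithms are absent if $\ell=0$. Since $F^0_{\text{Cas}}\propto R$, the remainder has relative order at most $(d/R)^2\ln^2(R/d)$. We write $F^{\text{g}}_{\text{Cas}}=-\pa_dE^{\text{g}}_{\text{Cas}}$ for the contribution of the gap mode.

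The energy is obtained by integrating the force up to separations of order $R$, where every term is $O(\hbar c/R)$. This gives $E_{\text{Cas}}=E^0_{\text{Cas}}+E^1_{\text{Cas}}+E^{\text{g}}_{\text{Cas}}+O(R^{-1}\ln^2R)$. The expansion also holds for the force gradient, because another derivative multiplies the estimate for a cell by at most $1/h$.

If one of the bodies is an insulator, so that $\vep_i(0)<\infty$, then $r_1r_2$ is bounded away from $1$. The integrand \eqref{lif} is then $O(q)$ rather than $O(1/h)$, and \eqref{cell} gains a factor $qh$. The cells of a given $h$ contribute at most $[Rh\max(\kappa,1/\rho)]^{-1}$ to $\Phi-\Phi_0-\Phi_1$, with an exponential cutoff at $\kappa\sim1/h$. Hence $F_{\text{Cas}}-F^0_{\text{Cas}}-F^1_{\text{Cas}}=O(R^{-1}\ln R)$, and there is no term with an exponent between $1$ and $2$ in \eqref{intro}.

Finally, we evaluate $\pa_dW$ in closed form when $b\gg1$. The derivative is taken at fixed $\kappa$ and $\Delta$, so $d\,\pa_d=a^2\pa/\pa a^2$. For $x^2\ll\Delta$, only the first term of $P$ matters in \eqref{radial}. With $\nu_m=\sqrt{m^2+\nu^2}$, the regular solution is, up to a factor independent of $a$,
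\begin{equation}\label{hyp}
x^m\,{}_2F_1\!\left(\frac{m+\nu_m}{2},\frac{m-\nu_m}{2};m+1;-\frac{x^2}{a^2}\right).
\end{equation}
For $x\gg a$ it grows as $a^{m-\nu_m}x^{\nu_m}$, and there the equation no longer depends on $a$. Hence
$$d\,\pa_d\ln f_m=\tfrac12(m-\nu_m)+O\!\left(b^{-\min(\nu_m,1)}\ln b\right).$$
The derivative $d\,\pa_dP\approx-\nu^2a^2/(x^2+a^2)^2$ is concentrated at $x\sim a$. The small argument forms of $I_mK_m$, together with \eqref{W0}, then give
$$d\,\pa_dt_m\to-\frac{\nu^2}{4m}\quad(m\geq1),\qquad d\,\pa_dt_0\to-\frac{\nu^2}{4}\mathcal{L},\qquad d\,\pa_dW_0\to\frac{\nu^2}{4}(1-\ln b)+\frac1{12},$$
where $\mathcal{L}=\ln(4/y^2)-2\gamma_E$ and $\gamma_E$ is Euler's constant. The terms of the differentiated sum \eqref{jost} decay as $m^{-3}$. On adding everything, $\ln b$ cancels and
\begin{equation}\label{cyl}
d\,\pa_dW\to\frac1{12}-\frac\nu2-\sum_{m=1}^\infty\left(\nu_m-m-\frac{\nu^2}{2m}\right)-\frac{\nu^2}{2}\left(\ln\frac\nu2+\gamma_E-\frac12\right)=\frac\nu\pi\sum_{n=1}^\infty\frac{K_1(2\pi n\nu)}{n}.
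\end{equation}
The last two expressions agree because both equal $1/12$ at $\nu=0$, and both have the derivative $-\sum_nK_0(2\pi n\nu)$ with respect to $\nu^2$, by formula 8.526 of \cite{GR}.

The limit is not uniform for $m=0$ and small $\nu$, so we treat this case separately. Let $V=g^{1/2}u$ for a solution $u$ of \eqref{radial}. For $a\ll x\ll\sqrt\Delta$, the regular solution \eqref{hyp} is proportional to $\cosh[\nu\ln(x/a)+O(\nu^3)]$. For the decaying solution, the function $Y=-\Delta\,xV'/[(x^2+\Delta)V]$ satisfies
$$xY'=-\nu^2+\left(1+x^2/\Delta\right)Y^2\qquad(x\gg a).$$
When $x^2\gg\Delta$ we have $V\propto xK_1(\kappa x)$. Thus $Y\approx\nu^2\ln(x_0/x)$ for $\sqrt\Delta\ll x\ll1/\kappa$, where $x_0=2e^{-\gamma_E}/\kappa$. The term in $Y^2$ is negligible for $x\sim\sqrt\Delta$, and the solution continues to smaller $x$ as $Y\approx\nu\tanh[\nu\ln(x_0/x)]$. This means $V\propto\cosh[\nu\ln(x_0/x)]$. The Wronskian of the two solutions gives $f_0\propto\sinh(\nu\mathcal{L}/2)$. Since $d\,\pa_d\mathcal{L}=-1$, \eqref{cyl} is replaced by
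\begin{equation}\label{cyl2}
d\,\pa_dW\approx\frac\nu\pi\sum_{n=1}^\infty\frac{K_1(2\pi n\nu)}{n}-\frac{\nu}{e^{\nu\mathcal{L}}-1}.
\end{equation}

Suppose now that $\kappa=\kappa_*\nu^\alpha$, as will be the case for both models below, and that $\mathcal{L}_*=-2\ln(\kappa_*a)\gg1$. The first term of \eqref{cyl2} is integrated using $\int_0^\infty t^\alpha K_1(t)\,dt=2^{\alpha-1}\Gamma(\alpha/2)\Gamma(1+\alpha/2)$. The second is concentrated at $\nu\sim1/\mathcal{L}_*$, where $\mathcal{L}=\mathcal{L}_*+O(\ln\mathcal{L}_*)$. For large $\nu$, the error in \eqref{cyl2} comes from the terms with four derivatives. It is $O(\nu^{-2}b^{-1}\ln b)$, because the leading part of these terms is scale invariant and so does not depend on $a$. Its integral, and that of $d\,\pa_dW=O(y^{-2})$ over any frequencies where $b\lesssim1$, are exponentially small in $\mathcal{L}_*$ compared with $\kappa_*$. We obtain
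\begin{equation}\label{closed}
F^{\text{g}}_{\text{Cas}}=-\frac{\hbar c\,\kappa_*}{2\pi d}\left\{\frac{\Gamma(1+\alpha/2)^2\,\zeta(2+\alpha)}{2\pi^{2+\alpha}}-\frac{\alpha\,\Gamma(1+\alpha)\zeta(1+\alpha)}{\mathcal{L}_*^{1+\alpha}}\left[1+O\!\left(\frac{\ln\mathcal{L}_*}{\mathcal{L}_*}\right)\right]\right\}.
\end{equation}

\section{Plasma model}

For the plasma model,
$$\vep_i=1+\frac{\omega_{p,i}^2}{\xi^2},\qquad \delta_i=\frac{\lambda_i}{\sqrt{1+\kappa^2\lambda_i^2}},\qquad \lambda_i=\frac{c}{\omega_{p,i}}.$$
The integral in \eqref{main} is dominated by $\kappa\propto R^{-1/2}$. We may replace $\delta$ by $\Lambda=\lambda_1+\lambda_2$ at a cost of $O(1/R)$. Let $b=\Lambda/d$, and define
\begin{equation}\label{chi}
\chi(b)=-\frac{180\sqrt2}{\pi^4}\int_0^\infty W(y,b)\,dy.
\end{equation}
Then the second corrections to the energy, the force and the force gradient are
\begin{equation}\label{plasma}
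\begin{split}
E^{\text{g}}_{\text{Cas}}&=-\frac{\pi^3\hbar cR}{720d^2}\left(\frac dR\right)^{3/2}\chi,\\
F^{\text{g}}_{\text{Cas}}&=-\frac{\pi^3\hbar cR}{360d^3}\left(\frac dR\right)^{3/2}\left(\frac\chi4+\frac{b\chi'}{2}\right),\\
\frac{\pa F^{\text{g}}_{\text{Cas}}}{\pa d}&=\frac{\pi^3\hbar cR}{120d^4}\left(\frac dR\right)^{3/2}\left(\frac\chi8+\frac{b\chi'}{2}+\frac{b^2\chi''}{6}\right).
\end{split}
\end{equation}
The prefactors are the PFA values for perfect conductors. These corrections depend on the plasma frequencies only through $\omega_{p,1}^{-1}+\omega_{p,2}^{-1}$. In particular, they are unchanged when the two materials are exchanged, which is not true of the first correction \cite{Teo}.

For perfect conductors, $b=0$ and $W_0=0$. The eigenvalues $t$ of $GP$ are real and exceed $-1$, and $\ln(1+t)<t$ for $t\neq0$. Hence $\chi(0)>0$, and the gap mode strengthens the attraction.

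In the opposite limit $d\ll\Lambda$, we apply \eqref{closed} with $\alpha=1$, $\kappa_*=(2R\Lambda)^{-1/2}$ and $\mathcal{L}_*=\ln(\Lambda/d)$. This gives
\begin{equation}
F^{\text{g}}_{\text{Cas}}\approx-\frac{\hbar c}{2\pi d\sqrt{2R\Lambda}}\left\{\frac{\zeta(3)}{8\pi^2}-\frac{\pi^2}{6\ln^2(\Lambda/d)}\right\}.
\end{equation}

Let us compare the operator $\mathcal{H}$ with the first correction, which was derived in \cite{Teo} by a different method. Since $\pa_d\int U\,d^2x=-\pi/(d+\Lambda)$, \eqref{local} predicts the singularity
\begin{equation}\label{check1}
\Phi_1=\frac{\ln\kappa}{2(d+\Lambda)}+O(1)\qquad(\kappa\to0).
\end{equation}
In the notation of \cite{Teo}, with $n=s+1$, $l=Rk$ and $\tau=k/q$,
\begin{equation}\label{teo}
\Phi_1=\int_\kappa^\infty dq\sum_{n=1}^\infty\frac{Rq}{n}\,e^{-2nqd}\,\{\cdots\},
\end{equation}
where $\{\cdots\}$ is the curly bracket in the formula for $F^1_{\text{Cas}}$. A logarithm can only come from $\kappa\ll q\ll1/(d+\Lambda)$, where $\tau\approx1$ and $n$ is large. There the TE coefficients of \cite{Teo} reduce to
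$$T_0\widetilde T_0=e^{-2q\Lambda},\quad\mathcal{K}_1=-2q\lambda_2,\quad\mathcal{K}_2=-q\lambda_2,\quad\mathcal{W}_1=-4q\lambda_1,\quad\mathcal{W}_2=O(q^2\lambda_1^2),\quad\mathcal{Y}_2=-\tfrac16.$$
With $X=q(d+\Lambda)$, the TE part of the integrand of \eqref{teo} becomes
$$\sum_{n=1}^\infty e^{-2nX}\left(\frac{n^2X^2}{3}-\frac{2nX}{3}-\frac56\right)\approx-\frac1{2X}.$$
The TM part has $X=qd$, and $1/6$ in place of $-5/6$, so its $1/X$ term cancels. The term that mixes the polarizations carries a factor $\kappa^2/q^2$ and gives no logarithm. Integrating over $q$ reproduces \eqref{check1}, including its material dependence.

\section{Drude model}

For the Drude model,
$$\vep_i=1+\frac{\omega_{p,i}^2}{\xi(\xi+\gamma_i)},$$
and the skin depths diverge at low frequency:
$$\delta=\sqrt{\frac\ell\kappa}\,\bigl[1+O(\kappa)\bigr],\qquad\sqrt\ell=\sqrt{\ell_1}+\sqrt{\ell_2},\qquad\ell_i=\frac{c\gamma_i}{\omega_{p,i}^2}=\frac{c}{4\pi\sigma_i}.$$
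Here $\sigma_i$ is the dc conductivity in Gaussian units. Dropping the $O(\kappa)$ term changes the force by $O(1/R)$. Then \eqref{main} becomes
\begin{equation}\label{cross}
E^{\text{g}}_{\text{Cas}}=\frac{\hbar c}{2\pi\sqrt{2Rd}}\int_0^\infty W\!\left(y,\frac{\beta}{\sqrt y}\right)dy,\qquad\beta=\left(\frac{2R\ell^2}{d^3}\right)^{1/4}.
\end{equation}
For $\beta\ll1$, this is the $(d/R)^{3/2}$ law of perfect conductors. However, $\beta$ grows without bound as $R\to\infty$. Since $\nu^2=2R\sqrt\ell\,\kappa^{3/2}$, the limit is given by \eqref{closed} with
$$\alpha=\frac43,\qquad\kappa_*=(4R^2\ell)^{-1/3},\qquad\mathcal{L}_*=\frac13\ln\frac{2R\ell^2}{d^3}.$$
We find
\begin{equation}\label{drude}
F^{\text{g}}_{\text{Cas}}=-\frac{\hbar c}{2\pi d\,(4R^2\ell)^{1/3}}\left\{C_0-\frac{C_1}{\mathcal{L}_*^{7/3}}\left[1+O\!\left(\frac{\ln\mathcal{L}_*}{\mathcal{L}_*}\right)\right]\right\},
\end{equation}
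where
$$C_0=\frac{2\,\Gamma(2/3)^2\,\zeta(10/3)}{9\pi^{10/3}}\approx0.0103,\qquad C_1=\frac43\,\Gamma\!\left(\frac73\right)\zeta\!\left(\frac73\right)\approx2.25.$$
This term is larger than the remainder in \eqref{main}. Therefore
\begin{equation}\label{53}
F_{\text{Cas}}-F^0_{\text{Cas}}-F^1_{\text{Cas}}\sim-\frac{\pi^3\hbar cR}{360d^3}\;\frac{40\,\Gamma(2/3)^2\,\zeta(10/3)}{4^{1/3}\pi^{22/3}}\left(\frac d\ell\right)^{1/3}\left(\frac dR\right)^{5/3},
\end{equation}
and the asymptotic expansion contains no $(d/R)^{3/2}$ term. By \eqref{cross}, the curly bracket in \eqref{drude} is a function of $\mathcal{L}_*$ alone, which decays exponentially as $\mathcal{L}_*\to-\infty$. Integrating and differentiating with respect to $d$ gives
$$E^{\text{g}}_{\text{Cas}}=-\frac{\hbar c\,C_0}{2\pi(4R^2\ell)^{1/3}}\left[\mathcal{L}_*+O(1)\right],\qquad
\frac{\pa F^{\text{g}}_{\text{Cas}}}{\pa d}\sim\frac{\hbar c\,C_0}{2\pi d^2(4R^2\ell)^{1/3}}.$$

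The limit \eqref{53} is approached slowly, since $C_0$ exceeds $C_1\mathcal{L}_*^{-7/3}$ only when $\mathcal{L}_*\gtrsim10$. For two gold bodies with $\hbar\omega_p=9$ eV and $\hbar\gamma=0.035$ eV, one has $\ell\approx0.34$ nm and $c/\gamma\approx5.6\,\mu$m. At $d=100$ nm, $\beta$ reaches $1$ only at $R/d\approx4\times10^4$. Moreover, when $\sqrt{2Rd}\ll c/\gamma$, the relevant frequencies exceed $\gamma$ and \eqref{plasma} applies. Our results are thus compatible with the power $3/2$ reported for the Drude model in \cite{Schoger}. For laboratory parameters one should use \eqref{main}, which covers all of these regimes.

Let us check \eqref{cyl2} against the exact static result of Bimonte and Emig \cite{BE}. At $\kappa=0$, their short distance expansion is
$$\Tr\ln(1-\mathbb{M})=-\frac{\zeta(3)R}{4d}+\frac1{24}\ln\frac dR+\ln\ln\frac Rd+O(1),$$
and its derivative gives
\begin{equation}\label{static}
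\Phi-\Phi_0=\frac1{24d}-\frac{1+o(1)}{d\ln(R/d)}.
\end{equation}
We compare this with the limit of \eqref{teo} as $\kappa\to0$. The TE and mixed terms vanish as $\delta\to\infty$. In the TM term put $\tau=1$, $u=qd$, $v_i=\kappa^2\delta_i/q$ and $v=v_1+v_2$. The coefficients of \cite{Teo} reduce to
$$T_0\widetilde T_0=e^{-2v},\quad\mathcal{K}_1=2v_2,\quad\mathcal{K}_2=-v_2,\quad\mathcal{W}_1=4v_1,\quad\mathcal{W}_2=-8v_1,\quad\mathcal{Y}_2=\tfrac56.$$
For $u\sim v\ll1$, the integrand of \eqref{teo} is
$$\sum_{n=1}^\infty e^{-2n(u+v)}\left[\frac{n^2(u-v)^2}{3}-\frac{2nu}{3}+\frac16\right]\approx\frac{v(v-u)}{6(u+v)^3}.$$
With $t=u/v$, its integral is proportional to $\int_0^\infty(1-t)(1+t)^{-3}dt=0$. For $u\gg v$, the integrand is $-S'(u)$, where
$$S(u)=\sum_{n=1}^\infty\frac{e^{-2nu}}{n}\left[\frac{n^2+2}{6}u^2-\left(\frac n6+\frac12-\frac1{6n}\right)u\right],\qquad S(0^+)=\frac1{24}-\frac1{12}.$$
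Hence $\Phi_1\to-1/(24d)$. The first correction alone therefore disagrees with \eqref{static}, even in sign. On the other hand, \eqref{cyl2} gives
$$\Phi_1+\pa_dW\approx-\frac1{24d}+\frac1{12d}-\frac1{d\mathcal{L}}\qquad(\nu\mathcal{L}\ll1).$$
The long wavelength approximation holds down to $\kappa$ of order $1/R$, where $\delta$ becomes comparable to $a$ and $\mathcal{L}=\ln(R/d)+O(1)$. Both terms of \eqref{static} are then recovered.

\section{Conclusion}

We have extended the small separation expansion of the sphere-plate Casimir interaction for real materials by one term. For conductors, this term is the zero-point energy of the transmission line mode of the gap, after subtraction of the part already contained in the PFA and its first correction. It is given by \eqref{main}, together with \eqref{W}--\eqref{jost}, and its evaluation requires only the radial equation \eqref{radial}.

The exponent of the new term is set by the low frequency response of the materials. In the force it is $3/2$ for the plasma model and $5/3$ for the Drude model, and for insulators there is no such term. Thus the two models of a metal, whose first two terms differ by only a few percent for gold \cite{Teo}, differ in the form of the expansion at the next order.

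We have obtained closed forms when the skin depth is large compared with the separation, but we have not evaluated $W$ numerically in between. We have also worked at zero temperature. The new term comes from frequencies at which $2R\kappa^2(d+\delta)\sim1$, so it is modified once $k_BT/\hbar c$ reaches this value of $\kappa$. Its interplay with thermal effects remains to be studied.

\end{document}
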